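# SHARP $W^{2,1}_p$ SOLVABILITY FOR THE PARABOLIC POINCARÉ PROBLEM WITH VMO COEFFICIENTS

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge3$, be a bounded domain with outer unit normal $\nu$, and let $\ell$ be a vector field on $\partial\Omega$. For a second order elliptic or parabolic equation, prescribing $\partial u/\partial\ell$ is a regular boundary condition as long as $\gamma=\ell\cdot\nu$ has no zeros. On the set $E=\{\gamma=0\}$ the Shapiro–Lopatinskii condition fails and solutions lose regularity. This is the Poincaré problem; see [6] and the monograph [13]. We study the *neutral* case $\gamma\ge0$.

In the regular case, $VMO$ coefficients and a right-hand side $f\in L^p$ suffice for solvability in $W^{2,1}_p$ [15, 17]. The results known to us in the tangential case all require smoothness of the coefficients near $E$.

- Winzell [18] and Palagachev [10] work in Hölder spaces.
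- Smith [14] and Guan and Sawyer [4] obtained precise estimates for elliptic operators with smooth coefficients. Hölder coefficients are admitted in [5], for fields with finite order of contact.
- Softova [16] proved unique $W^{2,1}_p$ solvability of the parabolic problem for any order of contact, assuming $D_xa^{ij}\in L^\infty$ and $D_xf\in L^p$ near $E$.
- In Palagachev's elliptic theory [11, 12], these derivatives are needed only along an extension $L$ of $\ell$.

We remove the smoothness assumption on the coefficients: $VMO$ is enough on the whole cylinder. We also show that $f$ needs no derivative. For the fields considered in [16], it suffices that $f\in L^q$ near $E$ for some $q>4p/3$, or that $\operatorname{dist}(x,\partial\Omega)^{-1/(3p)}f\in L^p$ near $E$. Neither exponent can be lowered. The right-hand sides of [11, 12, 16] are covered as well. For smooth fields any $q>p$ will do. For fields of finite type $f\in L^p$ suffices, and the boundary datum may be rougher.

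The proof does not differentiate the equation. We freeze the coefficients separately at each point and scale, and derive a differential inequality along the trajectories for the local size of the boundary values. This gives a pointwise inequality for averages of $D^2u$, which we solve in a norm adapted to the trajectories.

Several ideas come from earlier work. The reduction to a first order equation on the boundary is classical [6]. Integration along trajectories, localization to tubes and regularization of $\ell$ are used in [18, 16, 12]. Freezing coefficients at every scale is standard in the $VMO$ theory [7]. For smooth elliptic operators, it was found in [14, 4] that $f$ loses less than the boundary datum, and [4] ties this to weighted inequalities for $\gamma$. Our condition $(H_\kappa)$ is a simple relative of those inequalities, and no novelty is claimed for smooth elliptic operators.

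## 2. Statement of the problem and main results

Let $\partial\Omega\in C^{1,1}$, $Q=\Omega\times(0,T)$, $S=\partial\Omega\times(0,T)$, $d(x)=\operatorname{dist}(x,\partial\Omega)$ and $1<p<\infty$. We consider

$$
\begin{cases}
\mathcal Pu\equiv u_t-a^{ij}(x,t)D_{ij}u=f&\text{a.e. in }Q,\\
u(\cdot,0)=\psi&\text{on }\Omega,\\
\mathcal Bu\equiv\ell^i(x,t)D_iu=\varphi&\text{on }S,
\end{cases}\tag{2.1}
$$

with the last two conditions understood in the trace sense.

Write $\ell=\tau+\gamma\nu$ with $\tau$ tangential. We do not require $|\ell|=1$, and $E=\{\gamma=0\}\subset\overline S$ may depend on time. Fix an open neighbourhood $\Sigma\subset\mathbb R^{n+1}$ of $E$ and $\vartheta\in C_0^\infty(\mathbb R^{n+1})$ equal to $1$ on $\Sigma$. On a lateral boundary we use the parabolic Besov spaces $B^\sigma_p=(L^p,W^{2,1}_p)_{\sigma/2,p}$, $0<\sigma<2$. For $\sigma\ne1$ these are the usual $W_p^{\sigma,\sigma/2}$.

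An *arc* is a piece $\{x(s)\}_{s\in I}$ of a trajectory of $\dot x=\tau(x,t)$, with $t\in[0,T]$ frozen. The following conditions concern all arcs in $\Sigma$ with $|I|\le1$:

$$
|I|\sup_I\gamma\le C\Big(\int_I\gamma\,ds+|I|^{1/\kappa}\Big),\tag{$H_\kappa$}
$$

where the last term is omitted if $\kappa=0$, and

$$
(H_0)\ \text{ holds and }\ \int_I\gamma\,ds\ge c|I|^{k+1}.\tag{$F_k$}
$$

We choose exponents $\kappa,\sigma$ in one of two ways.

- **(A)** $0\le\kappa\le1/3$, $(H_\kappa)$ holds, and $\sigma=2-1/p$.
- **(B)** $(F_k)$ holds for some $k\ge1$, $\kappa=0$, and $\sigma=2-1/p-1/(k+1)$.

*Under (ii) below, (A) with $\kappa=1/3$ always holds* (Lemma 6), so it is not an additional hypothesis. Our assumptions are as follows.

**(i)** $a^{ij}=a^{ji}\in VMO(Q)$ with respect to parabolic cylinders, and $\lambda|\xi|^2\le a^{ij}\xi_i\xi_j\le\lambda^{-1}|\xi|^2$ for some $\lambda>0$.

**(ii)** $\ell\in\mathrm{Lip}(\overline S)$, $\vartheta\ell\in W^{2,1}_\infty(S)$, $\gamma\ge0$, and $\partial\Omega$ is $C^{2,1}$ near the projection of $E$.

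**(iii)** Fix $q>(1+\kappa)p$ and a Lipschitz extension $L$ of $\ell$ to $\overline Q$.

- **(iii$_a$)** $f\in\mathcal V_p$. This means that $f\in L^p(Q)$ and $f=f_1+f_2+f_3$ in $Q\cap\Sigma$, where
$$d^{-\kappa/p}f_1\in L^p,\qquad f_2\in L^q,\qquad f_3,\ \partial_Lf_3\in L^p .$$
The norm is $\|f\|_p$ plus the infimum of the sum of these four norms.
- **(iii$_b$)** $\psi\in B^{3-2/p}_{p,p}(\Omega)$. We denote by $\Psi$ the solution of the heat equation in $\mathbb R^n\times(0,\infty)$ whose initial value is the image of $\psi$ under a fixed extension operator.
- **(iii$_c$)** $\varphi-\mathcal B\Psi\in\mathcal W_p$. Here $\mathcal W_p$ consists of the functions $g$ on $S$ whose extension by zero to $t<0$ has finite norm $\|g\|_{B_p^{1-1/p}}+\|\vartheta g\|_{B^\sigma_p}$.

**(iv)** For no $t\in[0,T]$ does $E$ contain a complete trajectory of $\tau(\cdot,t)$.

Condition (iv) is the non-trapping condition of [16, 18]. Condition (iii$_c$) includes compatibility. In case (A) with $p\ne3/2,3$, it says that $\varphi\in B_p^{1-1/p}(S)$, $\vartheta\varphi\in B_p^{2-1/p}(S)$, and $\varphi(\cdot,0)=\mathcal B\psi$ on $\partial\Omega$ if $p>3$ and on $\operatorname{supp}\vartheta$ if $p>3/2$. In [16] the last equality is written on the tangency set only; we need it in a neighbourhood.

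**Theorem 1 (A priori estimate).** *Assume (i)–(iv). If $u\in W^{2,1}_{p_1}(Q)$ solves (2.1) for some $p_1>1$, then $u\in W^{2,1}_p(Q)$ and*

$$
\|u\|_{W^{2,1}_p(Q)}\le C\big(\|f\|_{\mathcal V_p}+\|\psi\|_{B^{3-2/p}_{p,p}(\Omega)}+\|\varphi-\mathcal B\Psi\|_{\mathcal W_p}\big),\tag{2.2}
$$

*with $C$ independent of $u,f,\psi,\varphi$.*

**Theorem 2 (Unique strong solvability).** *Under (i)–(iv), problem (2.1) has exactly one solution in $W^{2,1}_p(Q)$.*

**Corollary 3.** *Assume (i), (ii), (iv).*

*(a) Theorems 1 and 2 apply to $f\in L^p(Q)$ if $\vartheta f\in L^q(Q)$ for some $q>4p/3$, or if $\vartheta f\in L^p(0,T;W_p^{1/(3p)}(\Omega))$.*

*(b) If $\ell$ and $\partial\Omega$ are $C^\infty$ near $E$, any $q>p$ suffices in (a). If moreover $\sum_{j=0}^k|\partial_\tau^j\gamma|>0$ on $E$, they apply to every $f\in L^p(Q)$, with $\sigma=2-1/p-1/(k+1)$.*

*(c) If $a^{ij},\ell,L$ and $\vartheta|_{\overline Q}$ do not depend on $t$, every $u\in W^2_p(\Omega)$ satisfies*

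$$
\|u\|_{W^2_p(\Omega)}\le C\big(\|u\|_p+\|a^{ij}D_{ij}u\|_{\mathcal V_p}+\|\mathcal Bu\|_{W_p^{1-1/p}(\partial\Omega)}+\|\vartheta\mathcal Bu\|_{B^\sigma_{p,p}(\partial\Omega)}\big).
$$

Part (c) contains the a priori estimate of [12], without any differentiability of the coefficients.

**Theorem 4 (Sharpness).** *Let $\mathcal P$ be the heat operator and $\psi=\varphi=0$.*

*(a) Let $\kappa=1/(m+1)$, with $m\ge2$ an integer. There are a smooth domain and a field satisfying (ii), (iv), $(H_\kappa)$ with the following properties. If $0\le\beta<\kappa$, then (2.1) has no solution in $W^{2,1}_p(Q)$ for some $f$ with $d^{-\beta/p}f\in L^p(Q)$. If $p\le q<(1+\kappa)p$, it has no such solution for some $f\in L^q(Q)$.*

*(b) There is a $C^\infty$ field satisfying (ii), (iv) for which (2.1) has no solution in $W^{2,1}_p(Q)$ for some $f\in L^p(Q)$.*

For $\kappa>0$ we do not decide the endpoint $q=(1+\kappa)p$.

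## 3. Auxiliary results

We write $\operatorname{avg}$ for an integral mean and $\mathcal Du=(D^2u,u_t)$. We use Hardy's inequality [3, §1.4.4]:

$$
\|d^{-\theta}g\|_{L^p(\Omega)}\le C\|g\|_{W^\theta_p(\Omega)},\qquad0<\theta<1/p.\tag{3.1}
$$

Put $Q'=\Omega\times(-1,T+1)$, with lateral boundary $S'$. Let $t^*$ be the point of $[0,T]$ nearest to $t$. Extend $a^{ij}$ by even reflections, $\ell$ as $\ell(x,t^*)+|t-t^*|\nu(x)$, and $L$ as $L(x,t^*)$. Then $E$ is unchanged and stays away from the bases of $Q'$. We shrink $\Sigma$ and $\vartheta$ when convenient.

For $0\le\varepsilon\le1$, let $\mathcal B_\varepsilon$ be the derivative along $\ell+\varepsilon\nu$. Adding a nonnegative constant to $\gamma$ preserves $(H_\kappa)$ and $(F_k)$, so these hold for $\gamma+\varepsilon$ uniformly in $\varepsilon$.

We need two known results, valid under (i) for all exponents in $(1,\infty)$.

**Proposition 5.** *(a) [15, 17] Let $\ell'$ be Lipschitz with $\ell'\cdot\nu>0$ on $\overline{S'}$. Let $f\in L^p(Q')$ and $\varphi\in B_p^{1-1/p}(S')$ vanish for $t<0$. There is a unique $u\in W^{2,1}_p(Q')$, vanishing for $t<0$, with $\mathcal Pu=f$ and $\partial u/\partial\ell'=\varphi$. It satisfies $\|u\|_{W^{2,1}_p}\le C(\|f\|_p+\|\varphi\|_{B_p^{1-1/p}})$.*

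*(b) [1] Let $C_{2r}\subset C_{3r}$ be concentric parabolic cylinders, $r\le1$. If $u\in W^{2,1}_{p_1}(C_{3r})$ and $\mathcal Pu\in L^p(C_{3r})$, then*

$$
\big(\operatorname{avg}_{C_{2r}}|\mathcal Du|^p\big)^{1/p}\le C\big(\operatorname{avg}_{C_{3r}}|\mathcal Pu|^p\big)^{1/p}+Cr^{-2}\operatorname{avg}_{C_{3r}}|u|.
$$

The $L^1$ mean in (b) comes from the usual interpolation argument.

**Lemma 6.** *If $\gamma$ is uniformly $C^{m-1,1}$ along the arcs in $\Sigma$, then $(H_{1/(m+1)})$ holds. In particular, (ii) implies $(H_{1/3})$. If $\gamma$ is uniformly $C^{k,1}$ along these arcs and $\sum_{j=0}^k|\partial_\tau^j\gamma|\ge c$ in $\Sigma$, then $(F_k)$ holds.*

*Proof.* On $I$, the function $\gamma\ge0$ differs by $O(|I|^m)$ from its Taylor polynomial $P$ of degree $m-1$, and $\sup_I|P|\le C\operatorname{avg}_I|P|$. This gives $(H_{1/(m+1)})$.

For the last assertion take $m=k+1$. Then $\operatorname{avg}_I|P|\ge c|I|^k$, so $\int_I\gamma\ge c|I|^{k+1}$ for short arcs, and hence for $|I|\le1$. This bound absorbs the last term in $(H_{1/(k+2)})$. ∎

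**Lemma 7.** *Each point of $E$ has a neighbourhood in $\overline{Q'}\cap\Sigma$ with coordinates $x_1\in J$, $(x'',t)\in O$, $0\le x_n<h_0$, where $J$ is an open interval and $O$ is open, such that:*

1. *the change of variables preserves $t$ and belongs, with its inverse, to $W^{2,1}_\infty$;*
2. *$S'=\{x_n=0\}$ and $\mathcal B_\varepsilon=D_1-(\gamma+\varepsilon)D_n$;*
3. *$\gamma\ge c>0$ for $x_1$ outside a compact interval $J_0\subset J$.*

*Moreover, there is $w_0\in W^{2,1}_\infty(Q')$ with $w_0\ge0$ and $\mathcal B_\varepsilon w_0\ge1/2$ for all $\varepsilon\in[0,1]$.*

*Proof.* The compact set $E$ contains no half-trajectory, since its limit set would contain a complete one. So the maximal arc in $E$ through the given point is compact and simple, possibly a single point, and $\tau\ne0$ on it. Prolong it to a simple arc in $\Sigma$ with both ends outside $E$.

Take a small transversal in $\partial\Omega$, parametrized by $x''\in\mathbb R^{n-2}$. Let $Z(x_1,x'',t)$ be its image under the flow of $\tau(\cdot,t)$ at time $x_1$. Since $\tau$ is $C^{1,1}$ in space and Lipschitz in $t$, so is $Z$. For small $O$ and $h_0$, the map $Z-x_n\nu(Z)$ has properties 1–3.

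Call a nonnegative cutoff $\zeta=\zeta_1(x_1)\zeta_2(x'',t)\zeta_3(x_n)$ in such a chart *adapted* if $\zeta_1=1$ near $J_0$, $\zeta_2=1$ near the given point and $\zeta_3=1$ near $0$. Then $D_1\zeta=0$ near $E$.

Choose finitely many adapted cutoffs with $\sum\zeta\ge1$ on $E$, and put $w=\sum\zeta x_1$, each term in its own chart. Then $\partial_\nu w=0$ on $S'$ and $\partial_\tau w\ge1$ on $E$. Let $\tilde d\in C^{1,1}(\overline\Omega)$ equal $d$ near $\partial\Omega$. Since $\mathcal B_\varepsilon\tilde d=-(\gamma+\varepsilon)$, we can take $w_0=w-C_1\tilde d+C_2$ with suitably large constants. ∎

We turn to the half-space $\mathbb H=\{x_n>0\}\subset\mathbb R^{n+1}$. Its points are written $X=(z,r)$ or $X'=(z',y)$, where $z=(x_1,x'',t)$ and the last entry is $x_n$. Put

$$
|z|=\max(|(x_1,x'')|,|t|^{1/2}),\qquad |X|=\max(|z|,|x_n|),\qquad\Delta=r+y+|z-z'|.
$$

Let $W_\theta(X)=\{X':|X'-X|<\theta r\}$ and

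$$
A_pg(X)=\big(\operatorname{avg}_{W_{1/4}(X)}|g|^p\big)^{1/p},\qquad A_p^*g(X)=\big(\operatorname{avg}_{W_{1/2}(X)}|g|^p\big)^{1/p}.
$$

If a positive function $k$ has uniformly comparable values on each $W_{1/2}(X)$, Fubini's theorem gives

$$
\int k|g|\asymp\int k\,A_1g\asymp\int k\,A_1^*g.\tag{3.2}
$$

Let $0\le\gamma(z)\in W^{2,1}_\infty(\mathbb R^n)$ satisfy (A) or (B) on the segments parallel to the $x_1$-axis. Fix $1<p_0<p_1\le p$, $c_0>0$ and $N\ge1$, and put

$$
\delta=\tfrac12\min(1/p,\,1-1/p_1),\qquad\varpi(X)=r+\gamma(z),\qquad b=c_0\gamma/r.
$$

For functions on the strip $0<x_n<1$ define

$$
K_{\alpha,\beta}H(X)=\int\frac{r^\alpha y^\beta}{\Delta^{n+2+\alpha+\beta}}H(X')\,dX',\qquad
K'H=\varpi^{-1}K_{1-\delta,-\delta}(\varpi H),\qquad K''=K_{-\delta,1-\delta},
$$

and, with $x'',t,r$ as parameters,

$$
RH(x_1)=\int_{-\infty}^{x_1}\exp\Big(-\int_s^{x_1}(N+b)\Big)H(s)\,ds,
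$$

$$
\langle H\rangle_r^p=\sup\Big\{\int w|H|^p\,dx_1:\ 0\le w\le r^{-\kappa},\ \int w\,dx_1\le1\Big\}.
$$

We use two norms on the strip:

$$
\|H\|_{\mathbb X}^p=\int\langle H\rangle_r^p\,dx''\,dt\,dr,\qquad\|H\|_{\mathbb Y}^{p_1}=\int\varpi|H|^{p_1}\,dX.
$$

Clearly $\|H\|_{\mathbb X}\le\|r^{-\kappa/p}H\|_p$. Also $\|H\|_p\le C\|H\|_{\mathbb X}$ for functions supported in a fixed bounded set. The norm $\mathbb X$ will give the estimate, while the weaker norm $\mathbb Y$ is finite a priori.

**Lemma 8.** *On both $\mathbb X$ and $\mathbb Y$, the operators $K'$, $K''$ and $H\mapsto R(\varpi H/r)$ are bounded uniformly in $N$, and $\|R\|\le CN^{-(1-1/p_1)}$. Moreover,*

$$
\|RH\|_{\mathbb X}\le C\|r^{2-1/p-\sigma}H\|_p.\tag{3.3}
$$

*Proof.* We may assume $H\ge0$.

*The operators $K',K''$.* Consider first $K_*=K_{-\delta,-\delta}$. The norm $\langle\cdot\rangle_r$ is translation invariant, and $\langle H\rangle_r\le(1+y/r)^{\kappa/p}\langle H\rangle_y$. Apply Minkowski's inequality to the convolution in $z$. Boundedness of $K_*$ on $\mathbb X$ then reduces to boundedness on $L^p(0,\infty)$ of the kernel

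$$
k(r,y)=(ry)^{-\delta}(r+y)^{2\delta-1}(1+y/r)^{\kappa/p}.
$$

This kernel is homogeneous of degree $-1$. We have $\int_0^\infty k(1,y)y^{-1/p}dy<\infty$, because $\delta<1-1/p$ and $\delta<(1-\kappa)/p$. So $K_*$ is bounded on $\mathbb X$, and in the same way on $L^{p_1}$.

Since $\gamma$ is bounded and Lipschitz,

$$
\varpi(X')\le C\varpi(X)\Delta/r,\qquad\varpi(X)\le C\varpi(X')\Delta/y.
$$

Hence the kernels of $K'$, $K''$, $\varpi^{1/p_1}K'\varpi^{-1/p_1}$ and $\varpi^{1/p_1}K''\varpi^{-1/p_1}$ are all dominated by that of $K_*$.

*The operator $R$ on $\mathbb Y$.* Apply Jensen's inequality for the probability measure $(N+b(s))\exp(-\int_s^{x_1}(N+b))\,ds$ and integrate in $x_1$. This gives

$$
\int(N+b)(RH)^{p_1}dx_1\le\int(N+b)^{1-p_1}H^{p_1}dx_1.
$$

Both assertions follow from $r\le\varpi\le Cr(N+b)$.

*The operator $R$ on $\mathbb X$.* It is dominated by convolution with $e^{-Ns}1_{s>0}$, so its norm is at most $1/N$. As $\varpi/r=1+b/c_0$, it remains to bound the operator with kernel

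$$
k(x_1,s)=b(s)\exp\Big(-\int_s^{x_1}b\Big)1_{s<x_1}.
$$

We have $\int k\,ds\le1$. For $0<x_1-s\le r^\kappa$, condition $(H_\kappa)$ gives $\int_s^{x_1}b\ge c(x_1-s)b(s)-C$. For larger $x_1-s$, use this bound on $[s,s+r^\kappa]$. Thus

$$
k(x_1,s)\le Cb(s)e^{-c(x_1-s)b(s)}1_{s<x_1}+Cr^{-\kappa}.
$$

If $w$ is admissible in $\langle\cdot\rangle_r$, then $\tilde w(s)=\int w(x_1)k(x_1,s)\,dx_1$ satisfies $\tilde w\le Cr^{-\kappa}$ and $\int\tilde w\le1$. By Jensen's inequality,

$$
\int w\Big(\int kH\,ds\Big)^pdx_1\le\int\tilde wH^p\,ds\le C\langle H\rangle_r^p.
$$

*Proof of (3.3).* In case (A), $\langle RH\rangle_r\le\sup_{x_1}RH\le\|H\|_{L^p(dx_1)}$. In case (B), $\langle\cdot\rangle_r\le\|\cdot\|_{L^p(dx_1)}$, and $R$ is dominated by convolution with $\exp(-s-c\min(s,1)^{k+1}/r)1_{s>0}$. The integral of this function is at most $Cr^{1/(k+1)}$. ∎

In the next lemma, $L$ is a bounded spatial vector field on $\mathbb R^{n+1}$, Lipschitz for the parabolic distance, whose $x_1$-, $x''$- and $x_n$-components satisfy

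$$
L^1\ge1/2,\qquad|L''|\le C|x_n|,\qquad L^n\le C|x_n|.\tag{3.4}
$$

**Lemma 9.** *Let $g$ be supported in a fixed bounded part of $\{0\le x_n\le1/4\}$, and let $F=A^*_{p_0}g$. Then*

$$
\|F\|_{\mathbb X}\le C\min\big(\|r^{-\kappa/p}g\|_p,\ \|g\|_q,\ \|g\|_p+\|\partial_Lg\|_p\big).
$$

*Proof.* The first bound follows from $F\le A_p^*g$ and (3.2). For the second, use

$$
\langle F\rangle_r^p\le r^{-\kappa p/q}\Big(\int F^q\,dx_1\Big)^{p/q}
$$

and Hölder's inequality in $(x'',t,r)$. The power $r^{-\kappa p/(q-p)}$ is integrable because $q>(1+\kappa)p$.

For the third, let $\operatorname{pr}X$ be the point where the $L$-trajectory through $X$ meets $\{x_1=0\}$. For bounded $x_1$, the map $X\mapsto(x_1,\operatorname{pr}X)$ is bi-Lipschitz for the parabolic distance. By (3.4), backward trajectories stay in $\mathbb H$ and leave $\operatorname{supp}g$. Therefore $|g|\le G\circ\operatorname{pr}$, where $G$ is the integral of $|\partial_Lg|1_{\mathbb H}$ over the trajectory, and $\|G\|_p\le C\|\partial_Lg\|_p$. It follows that

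$$
F(X)^{p_0}\le C\operatorname{avg}_{B_X}G^{p_0},
$$

where $B_X\subset\{x_1=0\}$ is the parabolic ball of radius $Cr$ centred at $\operatorname{pr}X$.

Fix $\alpha>0$. By Vitali's lemma, among the balls $B_X$ with $F(X)>\alpha$ there are disjoint ones $B_{X_i}$ such that each of these $B_X$ meets some $B_{X_i}$ with $r\le2r_i$. The trajectory through $X$ then passes within $Cr_i$ of $X_i$, so $|x_n|\le Cr_i$ at both ends of that piece. Apply Gronwall's lemma to $L^n\le C|x_n|$, forwards for the upper bound and backwards for the lower bound. We get $|x_n|\le Cr_i$ on the whole piece. Hence $|L''|\le Cr_i$ there, and $(x'',t)$ is within $Cr_i$ of $(x_i'',t_i)$.

With $\mathcal M$ the parabolic maximal function on $\{x_1=0\}$, we obtain

$$
\big|\{(x'',t,r):\sup_{x_1}F>\alpha\}\big|\le C\sum_ir_i^{n+1}\le C\big|\{\mathcal M(G^{p_0})>c\alpha^{p_0}\}\big|.
$$

Integrate against $\alpha^{p-1}d\alpha$, and use $p_0<p$ and $\langle F\rangle_r\le\sup_{x_1}F$. ∎

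## 4. Cauchy problem

By the estimates for heat potentials [8, Ch. IV], $\Psi$ and $D\Psi$ lie in $W^{2,1}_p(Q)$, with norms controlled by that of $\psi$. Since $|\mathcal P\Psi|\le C|D^2\Psi|$, inequality (3.1) gives

$$
\|d^{-1/(3p)}\mathcal P\Psi\|_p\le C\|\psi\|_{B^{3-2/p}_{p,p}}.
$$

Thus $\mathcal P\Psi\in\mathcal V_p$. Subtracting $\Psi$, we assume from now on that $\psi=0$ and $\varphi\in\mathcal W_p$.

Extend $f$ and its three parts by zero. Extend $\varphi$ by zero for $t<0$ and by even reflection across $t=T$. The extended data belong to the analogous spaces $\mathcal V_p'$, $\mathcal W_p'$ on $Q'$, with controlled norms. We study

$$
\mathcal Pu=f\ \text{ in }Q',\qquad\mathcal B_\varepsilon u=\varphi\ \text{ on }S',\qquad u=0\ \text{ for }t<0.\tag{4.1}
$$

## 5. A priori estimates

We begin in the half-space, with $\gamma,p_0,p_1$ as in Section 3 and $a^{ij}$ satisfying (i) in $\mathbb H$.

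**Proposition 10.** *For each bounded $B\subset\mathbb R^n$ there are $h\in(0,1/4)$ and $C$ with the following property. If $u\in W^{2,1}_{p_1}(\mathbb H)$ is supported in $B\times[0,h]$, $\mathcal Pu=f$, and $D_1u-\gamma D_nu=\varphi$ on $\{x_n=0\}$, then*

$$
\|\mathcal Du\|_p\le C\Big(\|f\|_p+\|A_{p_0}^*f\|_{\mathbb X}+\|\varphi\|_{B_p^\sigma}+\big\|r^{-1/(3p)}(|u|+|Du|)\big\|_p\Big).\tag{5.1}
$$

*The constants depend on $\gamma$ only through its $W^{2,1}_\infty$ norm and the constants in (A) or (B).*

*Proof.* Replace $u$ by $e^{-Nx_1}u$, with $N$ to be chosen. The boundary condition becomes

$$
D_1v+Nv-\gamma D_nu=\varphi,\qquad v=u|_{x_n=0}.\tag{5.2}
$$

The new terms in the equation are $O(|u|+|Du|)$, and Lemma 9 bounds their contribution by the last term of (5.1). So it suffices to prove (5.1) under (5.2). In Steps 1–4 the constants are independent of $N$ and $h$.

Put $U=A_{p_0}(\mathcal Du)$ and $F=A_{p_0}^*f$. Fix $X=(z,r)$ with $r<1$. Let $\bar a$ be the mean of $a$ over $W_{1/4}(X)$, let $\bar{\mathcal P}$ be the corresponding constant coefficient operator, and put

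$$
f_X=\bar{\mathcal P}u=f+(a^{ij}-\bar a^{ij})D_{ij}u.
$$

**Step 1. The error of freezing.** We claim that for $y<2h$,

$$
A_{p_0'}(a-\bar a)(X')\le\epsilon_h\big(\Delta^2/(ry)\big)^\delta,\qquad\epsilon_h\to0\ \text{ as }h\to0,
$$

where $p_0'$ is the conjugate exponent.

Let $M_0$ be large. If $\Delta^2/(ry)\ge M_0$, the claim holds with the factor $CM_0^{-\delta}$, since $a$ is bounded. Otherwise $\Delta\le M_0\min(r,y)\le2M_0h$. Then $W_{1/4}(X)$ and $W_{1/4}(X')$ each fill a fraction at least $cM_0^{-n-2}$ of a common half-cylinder of radius $C\Delta$. As $a\in VMO\cap L^\infty$, the left side tends to zero uniformly as $h\to0$ for fixed $M_0$. This proves the claim.

By (3.2) and Hölder's inequality, at the point $X$,

$$
K_{0,1}|f_X|\le CK''(F+\epsilon_hU),\qquad K_{1,0}(\gamma|f_X|)\le C\varpi K'(F+\epsilon_hU).\tag{5.3}
$$

**Step 2. The local size of the boundary values.** Let $(\xi,\omega)$ be dual to $z$. Fourier transformation in $z$ turns $\bar{\mathcal P}$ into $-\bar a^{nn}(D_n+\mu_+)(D_n-\mu_-)$, where, summing over $j,k<n$,

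$$
\bar a^{nn}\mu_\pm=\sqrt{\bar a^{nn}(i\omega+\bar a^{jk}\xi_j\xi_k)-(\bar a^{nj}\xi_j)^2}\ \pm\ i\bar a^{nj}\xi_j.
$$

These symbols are smooth off the origin and parabolically homogeneous of degree one, and $\operatorname{Re}\mu_\pm\ge c(|\xi|+|\omega|^{1/2})$. Let $\Lambda$ be the multiplier $\mu_+$.

Choose a real even $\pi\in C_0^\infty(\mathbb R^n\setminus0)$ with $\int_0^\infty\pi(\rho\xi,\rho^2\omega)^2\,d\rho/\rho=1$. Let $\Pi_\rho$ be the multiplier $\pi(\rho\xi,\rho^2\omega)$. Put $M=n+6$ and $\chi(\zeta)=(1+\theta_0\|\zeta\|)^{-M}$, where $\|\cdot\|$ is the Euclidean norm and $\theta_0\in(0,1)$. Writing $r\circ\zeta$ for parabolic dilation, define

$$
[g]_{z,r}=\|\chi(\zeta)\,g(z+r\circ\zeta)\|_{L^2(d\zeta)},\qquad Y(z,r)=r^{-2}[\Pi_rv]_{z,r}.
$$

Let $(\cdot,\cdot)_{z,r}$ be the associated scalar product. We have

$$
\chi(\zeta)\le\chi(\zeta')(1+\|\zeta-\zeta'\|)^M,\qquad|\chi(\zeta)-\chi(\zeta')|\le M\theta_0\,\chi(\zeta')(1+\|\zeta-\zeta'\|)^{M+1}.\tag{5.4}
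$$

We claim that $\theta_0$ and $c_0$ can be fixed, depending only on $n$ and $\lambda$, so that

$$
\operatorname{Re}(\Lambda\Pi_rv,\Pi_rv)_{z,r}\ge(c_0/r)[\Pi_rv]_{z,r}^2.\tag{5.5}
$$

By scaling take $z=0$, $r=1$, and put $V=\Pi_1v$. Let $\tilde\pi\in C_0^\infty(\mathbb R^n\setminus0)$ be nonnegative and equal to $1$ on $\operatorname{supp}\pi$. Choose $c_0$ with $\operatorname{Re}\mu_+\ge2c_0$ on $\operatorname{supp}\tilde\pi$. Then $\Lambda V=2c_0V+k*V$, where $\hat k=\tilde\pi(\mu_+-2c_0)$.

Plancherel's theorem gives $\operatorname{Re}(k*(\chi V),\chi V)_{L^2}\ge0$. By (5.4) and Young's inequality, $\|\chi(k*V)-k*(\chi V)\|_2\le C\theta_0\|\chi V\|_2$. Taking $\theta_0$ small proves (5.5). We use this $c_0$ in the definition of $R$.

Finally, let $k$ range over a bounded set of Schwartz functions and let $k_r$ be its $L^1$-normalized parabolic dilate. Minkowski's inequality and (5.4) give

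$$
[k_r*g]_{z,r}\le Cr^{-n-1}\int\Big(\frac r{r+|z-z'|}\Big)^M|g(z')|\,dz'.\tag{5.6}
$$

**Step 3. A differential inequality for $Y$.** Put $\mathcal J=K_{0,1}|\mathcal Du|(X)$, so that $\mathcal J\le CK''U(X)$. For $\rho=2^jr$, $j\ge0$, let $B_\rho=\{|z'-z|<\rho,\ 0<y<\rho\}$. There is an affine function $l_\rho(x)$ such that

$$
\rho^{-2}\operatorname{avg}_{B_\rho}|u-l_\rho|+\rho^{-1}\operatorname{avg}_{B_\rho}|D(u-l_\rho)|+\rho^{-2}\operatorname{avg}_{|z'-z|<\rho}|v-l_\rho|\le C\mathcal J.\tag{5.7}
$$

Indeed, choose $l_\rho$ by the parabolic Poincaré inequality on the upper half of $B_\rho$. Apply

$$
\int_0^\rho|g|\,dy\le C\int_{\rho/2}^\rho|g|\,dy+C\int_0^\rho y|g'|\,dy
$$

to $g=D(u-l_\rho)$, and integrate once more in $y$ to control $u-l_\rho$ and its trace. The left side of (5.7) is then at most $C\operatorname{avg}_{B_\rho}(y/\rho)|\mathcal Du|\le C\mathcal J$.

Comparing consecutive $l_\rho$ and summing a geometric series, we see that (5.7) holds for all $j$ with the single function $l=l_r$. Also $|Dl|\le CK''|Du|(X)+C\mathcal J$.

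Put $w=\gamma(u-l)$. Then

$$
|\bar{\mathcal P}w-\gamma f_X|\le C(|u-l|+|D(u-l)|).
$$

Integrating the factor $D_n-\mu_-$ from infinity gives, on $\{x_n=0\}$,

$$
-\Pi_rD_nw=\Lambda\Pi_rw-\frac1{\bar a^{nn}}\int_0^\infty e^{-y\mu_-}\Pi_r\bar{\mathcal P}w(\cdot,y)\,dy.
$$

The linear growth of $w$ is harmless, since all the kernels decay rapidly. Now apply $\Pi_r$ to (5.2). Use $\gamma D_nu=D_nw+\gamma D_nl$ and the fact that $\Pi_r$ annihilates polynomials. With $\gamma(z)$ regarded as a constant, we get

$$
\begin{aligned}
(D_1+N+\gamma(z)\Lambda)\Pi_rv={}&\Pi_r\varphi+(D_nl)\Pi_r\gamma-\Lambda\Pi_r\big((\gamma-\gamma(z))(v-l)\big)\\
&+\frac1{\bar a^{nn}}\int_0^\infty e^{-y\mu_-}\Pi_r\bar{\mathcal P}w(\cdot,y)\,dy.
\end{aligned}\tag{5.8}
$$

We estimate $r^{-2}[\cdot]_{z,r}$ for the four terms on the right.

- Call the first quantity $\Phi(X)$. By (5.6) with $\hat k=\tilde\pi$, we have $\|\Phi(\cdot,r)\|_p\le Cr^{-2}\|\Pi_r\varphi\|_p$. Hence $\|r^{2-1/p-\sigma}\Phi\|_p\le C\|\varphi\|_{B_p^\sigma}$.
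- The second is at most $C|Dl|$, since $\gamma\in W^{2,1}_\infty$ gives $|\Pi_r\gamma|\le Cr^2$.
- The third is at most $C\mathcal J$. Use (5.6) for $r\Lambda\Pi_r$, the bound $|\gamma(z')-\gamma(z)|\le C|z'-z|$, and (5.7).
- The fourth is at most $Cr^{-1}K_{1,0}(\gamma|f_X|)+C\mathcal J$. Use (5.7) and (5.6), noting that the rescaled kernel of $e^{-y\mu_-}\Pi_r$ has Schwartz seminorms $O(e^{-cy/r})$.

In the last two estimates, the shell $\Delta\asymp2^jr$ contributes at most $C2^{-j(M-1)}2^{j(n+4)}\mathcal J$ to the terms containing $l$. This is summable.

Take the scalar product of (5.8) with $\Pi_rv$, and use (5.5) and (5.3). For a.e. $x_1$,

$$
D_1Y+(N+b)Y\le C\Big(\frac\varpi rK'(F+\epsilon_hU)+K''U+K''|Du|+\Phi\Big).
$$

This inequality no longer involves $\bar a$. For fixed $r$, the function $Y$ is bounded and Lipschitz in $x_1$. Therefore

$$
Y\le CR\Big(\frac\varpi rK'(F+\epsilon_hU)+K''U+K''|Du|+\Phi\Big).\tag{5.9}
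$$

**Step 4. Recovering the second derivatives.** Let $\Gamma$ be the fundamental solution of $\bar{\mathcal P}$. Its Dirichlet Green function in $\mathbb H$ is

$$
\mathcal G(X'',X')=\Gamma(X''-X')-\Gamma(X''-\tilde X'),\qquad\tilde X'=X'-2y\,\bar ae_n/\bar a^{nn}.
$$

Write $u=u_1+u_2+u_3$. Here $u_1,u_2$ are the Green potentials of the restrictions of $f_X$ to $W_{1/2}(X)$ and to its complement, and $u_3=e^{-x_n\Lambda}v$.

Since $0\le\mathcal G\le\Gamma$,

$$
r^{-2}\operatorname{avg}_{W_{3/8}(X)}|u_1|\le CK_{0,1}|f_X|(X).
$$

Let $X''\in W_{3/8}(X)$ and $X'\notin W_{1/2}(X)$. Both $X'$ and $\tilde X'$ are at distance at least $c\Delta$ from $X''$. Thus $|\mathcal D_{X''}\mathcal G|\le Cy\Delta^{-n-3}$: use the mean value theorem if $y/\Delta$ is small, and estimate the two terms separately otherwise. Hence $|\mathcal Du_2(X'')|\le CK_{0,1}|f_X|(X)$.

For $u_3$, use $v=\int_0^\infty\Pi_\rho^2v\,d\rho/\rho$ and the rapid decay of the kernel of $\mathcal De^{-x_n\Lambda}\Pi_\rho$:

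$$
|\mathcal Du_3(X'')|\le C\int_0^\infty\!\!\int\frac{\rho^{-1}|\Pi_\rho v(z')|}{(r+\rho+|z-z'|)^{n+3}}\,dz'\,d\rho\le CK_{0,1}Y(X)+C\|v\|_1.
$$

The last term accounts for $\rho>1$. For $\rho<1$ we used $|\Pi_\rho v(z')|\le C[\Pi_\rho v]_{z',\rho}$, which follows from $\tilde\pi\pi=\pi$ and the Cauchy–Schwarz inequality.

Subtract from $u$ the affine Taylor polynomial in $x$ of $u_2+u_3$ at $X$. Then Proposition 5(b) and (5.3) give

$$
U\le C(F+\Theta),\qquad A_p(\mathcal Du)\le C(A_p^*f+\Theta),\tag{5.10}
$$

where

$$
\Theta=K''(F+\epsilon_hU+Y)+\|v\|_1\,1_{\mathcal S}.
$$

Here $\mathcal S$ is a fixed bounded subset of the strip outside which the left sides of (5.10) vanish.

**Step 5. Conclusion.** By (5.9) and (5.10), $U\le\mathcal TU+G$, where $\mathcal T$ is the positive linear operator

$$
\mathcal T=C\Big(\epsilon_hK''+\epsilon_hK''R\,\frac\varpi r\,K'+K''RK''\Big).
$$

By Lemma 8 and $\|v\|_1\le C\|Du\|_p$, the norm $\|G\|_{\mathbb X}$ is bounded by the right side of (5.1). Choose $N$ large and then $h$ small. By Lemma 8, $\mathcal T$ then has norm at most $1/2$ on both $\mathbb X$ and $\mathbb Y$.

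We know that $U\in\mathbb Y$, because $\mathcal Du\in L^{p_1}$, $p_0<p_1$ and $\varpi$ is bounded. Hence $\mathcal T^jU\to0$ in $\mathbb Y$, and iteration gives $U\le\sum_{j\ge0}\mathcal T^jG$ a.e. Thus $\|U\|_{\mathbb X}\le2\|G\|_{\mathbb X}$.

By (5.9), the norms $\|Y\|_{\mathbb X}$ and $\|\Theta\|_{\mathbb X}$ are also bounded by the right side of (5.1). Integrate the $p$-th power of the second inequality in (5.10) over $\mathcal S$ and use (3.2). This proves (5.1). ∎

**Proposition 11.** *Let $p_1\le p\le(1+\frac1{4n+8})p_1$ and $0\le\varepsilon\le1$. Suppose $u\in W^{2,1}_{p_1}(Q')$ solves (4.1) with $f\in\mathcal V'_p$ and $\varphi\in\mathcal W'_p$. Then $u\in W^{2,1}_p(Q')$ and, uniformly in $\varepsilon$,*

$$
\|u\|_{W^{2,1}_p(Q')}\le C\big(\|f\|_{\mathcal V_p'}+\|\varphi\|_{\mathcal W_p'}+\|u\|_p\big).\tag{5.11}
$$

*Proof.* The quantity

$$
\mathcal N(u)=\|d^{-1/(3p)}(|u|+|Du|)\|_p+\|u\|_{B_p^{1-1/p}(S')}
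$$

is finite. For its second term, this follows from the trace theorem and $B_{p_1}^{2-1/p_1}\subset B_p^{1-1/p}$. For the first, put $1/p_2=2/p-1/p_1$ and $g=|u|+|Du|$. Then

$$
\|d^{-1/(3p)}g\|_p\le C\|d^{-2/(3p_1)}g\|_{p_1}^{1/2}\|g\|_{p_2}^{1/2}<\infty\tag{5.12}
$$

by (3.1) and the parabolic Sobolev embedding, since $1/p_1-1/p_2<1/(n+2)$. Put $\mathcal R=\|f\|_{\mathcal V'_p}+\|\varphi\|_{\mathcal W'_p}+\mathcal N(u)$.

*Away from $E$.* Let $\zeta_0\in C^\infty(\overline{Q'})$ vanish near $E$. Choose a smooth $\eta\ge0$ that is positive on $E$ and zero on $\operatorname{supp}\zeta_0$. Then $\zeta_0u$ solves the regular problem for the field $\ell+(\varepsilon+\eta)\nu$, with data $\zeta_0f+O(|u|+|Du|)$ and $\zeta_0\varphi+u\mathcal B_\varepsilon\zeta_0$. Existence for the exponent $p$ and uniqueness for $p_1$ in Proposition 5(a) give

$$
\|\zeta_0u\|_{W^{2,1}_p}\le C\mathcal R.\tag{5.13}
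$$

The constant is uniform, because these invertible problems depend continuously on $\varepsilon\in[0,1]$ in operator norm.

*Near a point of $E$.* Use the chart of Lemma 7. The transformed operator has $VMO$ principal coefficients and bounded first order terms. We move the latter to the right-hand side. We extend the principal coefficients to $\mathbb H$ by a convex combination with the identity matrix.

Replace $\gamma+\varepsilon$ by $\eta_1\eta_2(\gamma+\varepsilon)+1-\eta_1\eta_2$. Here $\eta_1(x_1)$ and $\eta_2(x'',t)$ are cutoffs in $J$ and $O$ with values in $[0,1]$, equal to $1$ on the supports of the adapted cutoffs $\zeta_1,\zeta_2$. This function satisfies (A) or (B) on all lines parallel to the $x_1$-axis, uniformly in $\varepsilon$. Indeed, it suffices to check short segments, $\eta_1$ varies only where $\gamma\ge c$, and both conditions survive convex combination with $1$.

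In the chart, $L=e_1-\gamma(\cdot,t^*)e_n+O(x_n)$. Multiply $L-e_1$ by a cutoff supported where $x_n$ is small, and continue the field to $x_n<0$ independently of $x_n$. The result satisfies (3.4) and equals $L$ on $\operatorname{supp}\zeta$, provided $\zeta_3$ has small support.

Take $\zeta_3$ supported in $[0,h]$ as well, and apply Proposition 10 to $\zeta u$. Its right-hand side is $\zeta(f_1+f_2+f_3)+O(|u|+|Du|)$, which Lemma 9 controls. Its boundary datum is $\zeta\varphi+uD_1\zeta$. Since $D_1\zeta$ vanishes near $E$, (5.13) and the trace theorem give

$$
\|uD_1\zeta\|_{B_p^\sigma}\le C\|uD_1\zeta\|_{B_p^{2-1/p}}\le C\mathcal R.
$$

Thus $\|\zeta u\|_{W^{2,1}_p}\le C\mathcal R$.

A finite covering of $E$ and (5.13) now give $u\in W^{2,1}_p(Q')$ and $\|u\|_{W^{2,1}_p}\le C\mathcal R$. Finally, (5.12) with $p_1=p$, interpolation and compactness of the trace give

$$
\mathcal N(u)\le\theta\|u\|_{W^{2,1}_p}+C_\theta\|u\|_p\qquad\text{for every }\theta>0.
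$$

Taking $\theta$ small proves (5.11). ∎

## 6. Unique solvability

**Lemma 12.** *Let $0<T_1\le T+1$, $p_1>1$ and $0\le\varepsilon\le1$. If $u\in W^{2,1}_{p_1}(\Omega\times(0,T_1))$ satisfies $\mathcal Pu=0$, $\mathcal B_\varepsilon u=0$ and $u(\cdot,0)=0$, then $u=0$.*

*Proof.* Extend $u$ by zero to $t<0$. Let $\eta(t)$ be smooth and vanish for $t$ near and beyond $T_1$. Then $\eta u$ solves (4.1) with $f=\eta'u$ and $\varphi=0$.

By (5.12), Proposition 11 applies with $\kappa=1/3$ and $p=(1+\frac1{4n+8})p_1$. Repeating this with nested cutoffs, we find $u\in W^{2,1}_p(\Omega\times(0,T_2))$ for all $p<\infty$ and $T_2<T_1$. In particular, $u$ and $Du$ are continuous up to the boundary.

For $\theta>0$ put $w=u-\theta(w_0+t\|\mathcal Pw_0\|_\infty)$, with $w_0$ from Lemma 7. Then $\mathcal Pw\le0$, $w(\cdot,0)\le0$ and $\mathcal B_\varepsilon w<0$. By the maximum principle for $W^{2,1}_{n+1}$ functions [9, Ch. VII], a positive maximum of $w$ over $\overline\Omega\times[0,T_2]$ would be attained on the lateral boundary. At such a point $\partial_\tau w=0$ and $\partial_\nu w\ge0$, contradicting $\mathcal B_\varepsilon w<0$.

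So $w\le0$. Let $\theta\to0$, and apply the same argument to $-u$. ∎

**Proof of Theorems 1 and 2.** We first remove $\|u\|_p$ from (5.11), uniformly in $\varepsilon$. If this were impossible, there would be solutions $u_j$ of (4.1), with $\varepsilon_j\to\varepsilon_0$, such that $\|u_j\|_p=1$ and the data tend to zero. By (5.11), a subsequence converges weakly in $W^{2,1}_p(Q')$ and strongly in $L^p(Q')$. The limit has $L^p$ norm one and solves the homogeneous problem for $\mathcal B_{\varepsilon_0}$. This contradicts Lemma 12.

For $\varepsilon>0$, Proposition 5(a) gives a solution $u_\varepsilon$ of (4.1). We have just shown that

$$
\|u_\varepsilon\|_{W^{2,1}_p(Q')}\le C\big(\|f\|_{\mathcal V_p}+\|\varphi\|_{\mathcal W_p}\big)
$$

with $C$ independent of $\varepsilon$. Let $u$ be a weak limit as $\varepsilon\to0$. The equation and the traces pass to the limit, and $\varepsilon\partial_\nu u_\varepsilon\to0$ in $L^p(S')$. By Section 4, this gives a solution of (2.1) satisfying (2.2).

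By Lemma 12, applied with the exponent $\min(p,p_1)$, it coincides with every solution in $W^{2,1}_{p_1}(Q)$. ∎

**Proof of Corollary 3.** Parts (a) and (b) follow from Lemma 6 and (3.1), after shrinking $\Sigma$. For (c), apply Theorem 1 to $tu(x)$. Its right-hand side is $u-ta^{ij}D_{ij}u$, and

$$
\|d^{-1/(3p)}u\|_p\le\theta\|u\|_{W^2_p}+C_\theta\|u\|_p.\qquad∎
$$

## 7. Sharpness

**Proof of Theorem 4.** Let $\Omega$ be smooth and coincide with $\{x_n>0\}$ in the cube $(-5,5)^n$. Let $\eta$ be a cutoff on the flat part of $\partial\Omega$, with values in $[0,1]$ and equal to $1$ on $[-3,3]^{n-1}$. Put

$$
\ell=\eta\,(e_1+\gamma_0(x_1)\nu)+(1-\eta)\nu.
$$

In (a), take $\gamma_0=(|x_1|-1)_+^m$. In (b), take a smooth $\gamma_0\ge0$ whose zero set is $[-1,1]$. Conditions (ii) and (iv) hold, and in (a) Lemma 6 gives $(H_\kappa)$.

Suppose the problem is solvable for all $f$ in one of the stated Banach spaces $\mathcal F$. By Lemma 12 and the closed graph theorem, $\|u_t\|_p\le C\|\mathcal Pu\|_{\mathcal F}$ for all $u\in W^{2,1}_p(Q)$ with zero initial and boundary data. We show that this fails. Complex-valued functions may be used.

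Let $V_0$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For large $\mu$ and small $\rho$, put $\xi=(|x_1|-1)/\rho$, $\omega=e^{i\pi/4}$ and

$$
V(x_1)=V_0(\xi),\qquad B(x_1)=\omega V_0(\xi)V_0(-\xi)+\frac{V'(x_1)}{\mu\gamma_0(x_1)}.
$$

The quotient is taken to be zero where $V'=0$. Define

$$
u=\zeta(x'',x_n,t)\,e^{i\mu^2t}\big(Ve^{-\omega\mu x_n}+B\,\mu x_ne^{-\mu x_n}\big).
$$

Here $\zeta$ is a fixed cutoff supported in $\{|x''|<1,\ x_n<1,\ 0<t<T\}$, independent of $x_n$ near $x_n=0$ and not identically zero there. Then

$$
\mathcal Bu=\zeta e^{i\mu^2t}(V'+\gamma_0\omega\mu V-\gamma_0\mu B)=0,\qquad\|u_t\|_p\ge c\mu^{2-1/p}.
$$

In (a), take $\rho=\mu^{-\kappa}$. The quotient in $B$ is then $\pm V_0'(\xi)\xi^{-m}$, a fixed smooth function of $\xi$ on each side of the origin. Since $e^{i\mu^2t-\omega\mu x_n}$ solves the heat equation,

$$
|\mathcal Pu|\le C\big(\mu^21_{\{|\xi|\le2\}}+\mu\big)e^{-\mu x_n/2}.\tag{7.1}
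$$

Consequently,

$$
\|d^{-\beta/p}\mathcal Pu\|_p\le C\mu^{2-1/p+(\beta-\kappa)/p},\qquad\|\mathcal Pu\|_q\le C\mu^{2-(1+\kappa)/q}.
$$

For $\beta<\kappa$ and $q<(1+\kappa)p$, both bounds are $o(\mu^{2-1/p})$ as $\mu\to\infty$. This is the required contradiction.

In (b), keep $\rho$ fixed. Then (7.1) holds with the term $\mu$ replaced by $C_\rho\mu$, and with $C$ independent of $\rho$. Hence

$$
\limsup_{\mu\to\infty}\frac{\|\mathcal Pu\|_p}{\|u_t\|_p}\le C\rho^{1/p},
$$

and $\rho$ can be taken arbitrarily small. ∎
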